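# Sparsest and Lightest Euclidean Spanners Are Label-Cover-Hard in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in $\mathbb R^d$ and $\varepsilon>0$, a $(1+\varepsilon)$-spanner is a graph on the points that preserves all distances up to a factor $1+\varepsilon$. A well-separated pair decomposition (WSPD) yields a spanner with one edge per dumbbell, and in fixed dimension the smallest WSPD can be approximated within a constant factor. Le, Solomon, Than, Tóth, and Zhang asked whether the sparsest or the lightest spanner itself can be approximated within a factor that depends only on $d$.

We show that neither can, unless P = NP. Already in $\mathbb R^7$, both problems are as hard to approximate as *label cover*. Unless NP has quasi-polynomial-time algorithms, no polynomial-time algorithm achieves a factor $2^{\log^{1-\delta}(n/\varepsilon)}$ for any fixed $\delta>0$. Under the projection games conjecture, the factor must be $(n/\varepsilon)^{\Omega(1)}$, so the factor $\varepsilon^{-O(1)}$ of the classical WSPD spanner is best possible up to the exponent. These bounds persist if the output may have stretch $1+\varepsilon+\varepsilon^{7/6}$.

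## 1 Introduction

Let $P$ be a set of $n$ points in $\mathbb R^d$, where $d$ is fixed, and let $\|pq\|$ denote Euclidean distance. A *$t$-path* from $p$ to $q$ is a polygonal path with vertices in $P$ and length at most $t\|pq\|$. A graph on $P$ is a *$t$-spanner*, or has *stretch* $t$, if it contains a $t$-path between every two points. Its *size* is its number of edges, and its *weight* is their total length. Given $P$ and $\varepsilon\in(0,1)$, the *sparsest spanner* and *lightest spanner* problems ask for a $(1+\varepsilon)$-spanner of minimum size and of minimum weight, respectively.

The WSPD of Callahan and Kosaraju gives a $(1+\varepsilon)$-spanner of size $O(n/\varepsilon^d)$ [CK93, CK95]. This application is a main motivation for the recent work on minimum WSPDs [BCH+26, Fon26a, Fon26b]. The minimum WSPD has a $2^{O(d)}$-approximation [BCH+26]. For separation at most $1/16$, da Fonseca [Fon26a] gives a $40$-approximation in the plane, together with a lower bound that certifies it. These factors do not depend on the separation, and the separation is not relaxed.

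A minimum WSPD may still be much larger than a minimum spanner. For $n\le1/\varepsilon$ equally spaced points on a line, a WSPD with separation $\varepsilon$ needs $\binom n2$ dumbbells, while a path is a $1$-spanner. One would therefore like to have the same guarantees for the spanner itself. Le, Solomon, Than, Tóth, and Zhang pose this problem as their first question [LST+24, Question 1.1]: is there a polynomial-time $O_d(1)$-approximation for the sparsest or for the lightest spanner?

**Previous work.** The greedy spanner [ADD+93] has size $O(n/\varepsilon^{d-1})$, and its weight is $O(\varepsilon^{-d}\log(1/\varepsilon))$ times that of a minimum spanning tree [NS07, LS19]. Since every spanner is connected, these bounds give approximation factors polynomial in $1/\varepsilon$. A constant factor for both objectives is achieved in [LST+24], at the price of a larger stretch. Exact optimization is NP-hard in the plane, for the size [GKK+10] and for the weight [CC13].

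Much stronger lower bounds, based on label cover, are known for spanners of general graphs [Kor01, EP07, DKR16]. Those reductions choose which edges are available. A Euclidean instance offers no such choice: every edge is available, and an edge is never longer than a path with the same endpoints.

**Our results.** We answer the question of [LST+24] negatively for both objectives. Table 1 compares the bounds.

**Theorem 1.** *The following hold for both the sparsest and the lightest spanner problem in $\mathbb R^d$, for every fixed $d\ge7$.*

1. *For every constant $g\ge1$, approximation within a factor $g$ is NP-hard.*
2. *For every $\delta\in(0,1)$, there is no polynomial-time $2^{\log^{1-\delta}(n/\varepsilon)}$-approximation, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.*
3. *Under the projection games conjecture, as stated in Section 2, approximation within a factor $(n/\varepsilon)^c$ is NP-hard for some constant $c>0$.*

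*These statements hold even if the coordinates and $1/\varepsilon$ are integers bounded by a polynomial in $n$, and the output is only required to have stretch $1+\varepsilon+\varepsilon^{7/6}$.*

**Table 1.** Factors with respect to an optimal $(1+\varepsilon)$-spanner.

| Setting | Objective | Output stretch | Factor | Status | Reference |
|---|---|---|---|---|---|
| $\mathbb R^d$ | size | $1+\varepsilon$ | $O(\varepsilon^{1-d})$ | achievable | [NS07] |
| $\mathbb R^d$ | weight | $1+\varepsilon$ | $O(\varepsilon^{-d}\log(1/\varepsilon))$ | achievable | [LS19] |
| $\mathbb R^d$ | both | $1+2^{O(\log^*(d/\varepsilon))}\varepsilon$ | $O(1)$ | achievable | [LST+24] |
| $\mathbb R^2$ | both | $1+\varepsilon$ | $1$ | NP-hard | [GKK+10, CC13] |
| $\mathbb R^7$ | both | $1+\varepsilon+\varepsilon^{7/6}$ | any constant | NP-hard | Theorem 1 |
| $\mathbb R^7$ | both | $1+\varepsilon+\varepsilon^{7/6}$ | $2^{\log^{1-\delta}(n/\varepsilon)}$ | quasi-NP-hard | Theorem 1 |

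In the reduction, every vertex of a label cover instance becomes a cluster of *terminals*. A terminal chooses a label by buying an edge to a nearby *port*. Making labels expensive by replication, and decoding short lists of labels, follows the reductions for graphs [Kor01, EP07]. Every allowed pair of labels becomes a single point, a *hub*, and the intended paths have the form

$$\text{terminal},\ \text{port},\ \text{hub},\ \text{port},\ \text{terminal}.$$

Such a path is short enough only if its ports carry the two labels of its hub. Since hubs are placed one at a time, arbitrary constraints fit in fixed dimension.

The main difficulty is that a spanner can skip a hub by joining two ports directly. We make this expensive by dividing each cluster into $N$ groups with separate ports. Connecting a hub then takes a number of edges linear in $N$, while skipping it takes $N^2$. For this to work, the length saved by a skip must be too small to let a terminal use the ports of another group. The bends at the two ports must therefore consume almost all of the allowed stretch, for all pairs of clusters at once (Lemma 6). We must also span every other pair of points cheaply without creating unintended paths.

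Section 2 states the reduction and an estimate for path lengths. Section 3 describes the point set, and Section 4 determines the short paths between terminals. Section 5 bounds the cost of the spanners and proves Theorem 1.

## 2 Preliminaries

**Label cover.** We write $[k]=\{1,\dots,k\}$. A *label cover instance* consists of a biregular bipartite graph with at least one edge, a label set $[k]$, and a relation $R_{uv}\subseteq[k]^2$ for every edge $uv$. A labeling of the vertices *satisfies* $uv$ if the labels of $u$ and $v$ form a pair of $R_{uv}$. The *value* of the instance is the largest fraction of edges satisfied by a labeling. Its *size* is $k$ plus the number of edges.

The only external result we use is the following consequence of the PCP theorem [AS98, ALM+98] and parallel repetition [Raz98]. See [Fei98] for the biregular form.

**Theorem 2.** *There is a constant $c_0>0$ such that, for every integer $j\ge1$, a 3SAT formula of length $\nu$ can be transformed in $\nu^{O(j)}$ time into a label cover instance whose value is $1$ if the formula is satisfiable, and at most $2^{-c_0j}$ otherwise.*

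We use the *projection games conjecture* [Mos15] only for the third part of Theorem 1, in the following form: for some $c_1>0$, it is NP-hard to distinguish instances of size $\sigma$ and value $1$ from those of size $\sigma$ and value at most $\sigma^{-c_1}$.

Fix $\omega\in\{0,1\}$. The *cost* of an edge $pq$ is $\|pq\|^\omega$, so the total cost of a graph is its size for $\omega=0$ and its weight for $\omega=1$. We derive Theorem 1 from the following reduction.

**Theorem 3.** *Given a label cover instance of size $\sigma$ and an integer $g\ge1$, we can compute in $(\sigma g)^{O(1)}$ time a set $P\subset\mathbb Z^7$, a number $\varepsilon$, and a number $K$ with the following properties.*

1. *If the value is $1$, then $P$ has a $(1+\varepsilon)$-spanner of cost at most $K$.*
2. *If $P$ has a $(1+\varepsilon+\varepsilon^{7/6})$-spanner of cost at most $gK$, then the value is at least $1/(2\cdot10^6g^2)$.*

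*The coordinates and $1/\varepsilon$ are integers bounded by a polynomial in $|P|$.*

We first normalize the instance. Let $U$ and $V$ be its sides, and let $T=2000gk^2$. Replace every vertex of $U$ by $T|V|$ copies and every vertex of $V$ by $T|U|$ copies. Replace every edge by all edges between the copies of its endpoints, with the same relation. The value does not change. Indeed, a labeling extends to the copies, and choosing one random copy of every vertex turns a labeling of the copies into a labeling with the same expected fraction of satisfied edges.

Both sides now have the same number $m\ge2000$ of vertices, and all vertices have the same degree
$$\Delta\ge2000gk^2. \tag{1}$$
We identify each side with $[m]$, and write $u$ for *left* vertices and $v$ for *right* vertices. If $uv$ is not an edge, we set $R_{uv}=[k]^2$.

**Parameters.** Let $\tau=(mk)^{-C}$ for a large integer constant $C$, and let
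$$\gamma=\tau^{60},\quad r=\tau^{100},\quad s=\tau^{153},\quad \zeta=\tau^{195},\quad \rho=\tau^{202},\quad \beta=\tau^{208},$$
$$\varepsilon=\tau^{2000}/2,\qquad N=m^2k,\qquad M=Nk^2/r^{\omega}.$$
We write $O^*(t)$ for a number or a vector of norm at most $(mk)^{c}\,t$, where $c$ is an absolute constant independent of $C$. The proof contains finitely many such estimates. We choose $C$ so that every hidden factor is at most $1/(100\tau)$. Hence a term $O^*(\tau^{i+1})$ has norm at most $\tau^i/100$.

**Excess.** We first build a set $S\subset\mathbb R\times\mathbb R^6$, and obtain $P$ by shrinking its last six coordinates. A point $p$ has a *height* $h(p)\in\mathbb R$ and a *position* $x(p)\in\mathbb R^6$. The word *coordinate* refers to the position, whose unit vectors are $e_1,\dots,e_6$. Adding a vector of $\mathbb R^6$ to a point leaves its height unchanged.

A path $p_0,\dots,p_j$ is *monotone* if its heights strictly increase. Its *excess* is
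$$\operatorname{ex}(p_0,\dots,p_j)=\sum_{i=1}^jQ(p_{i-1},p_i)-Q(p_0,p_j),\qquad\text{where } Q(p,q)=\frac{\|x(q)-x(p)\|^2}{h(q)-h(p)}.$$
Given a line of nonconstant height, the *deviation* $\operatorname{dev}(p)$ is $x(p)$ minus the position of the line at height $h(p)$.

**Observation 4.** *The excess does not change if the positions are replaced by the deviations from any one line. It is a sum of six nonnegative terms, one for each coordinate. With deviations from the line $pq$,*
$$\operatorname{ex}(p,y,q)=\|\operatorname{dev}(y)\|^2\Bigl(\frac1{h(y)-h(p)}+\frac1{h(q)-h(y)}\Bigr). \tag{2}$$

*Proof.* Subtracting $x_0+h\varphi$ from the positions changes $Q(p,q)$ by $-2\langle\varphi,x(q)-x(p)\rangle+\|\varphi\|^2(h(q)-h(p))$. These changes telescope and cancel in the excess. The other claims follow by using the line through the endpoints of the path. ∎

The set $S$ will be *regular*, in the following sense. Its heights are multiples of $\rho$ in $[0,1]$, its positions have norm at most $1/\tau$, and any two of its points of equal height differ by at least $\tau^{500}$ in some coordinate.

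To obtain $P$, we round every coordinate to a multiple of $\tau^{600}$, with error at most $\tau^{600}$, and multiply it by $\sqrt{2\varepsilon}=\tau^{1000}$. Coordinates given by the same expression are rounded in the same way. We use the same names for corresponding points. Lengths always refer to $P$, while positions, deviations, and excesses refer to $S$.

**Lemma 5.** *Let $S$ be regular, and let $p,q\in S$ with $D=h(q)-h(p)>0$.*

1. *A monotone path from $p$ to $q$ with at most four edges and excess at most $D-\tau^{301}$ is a $(1+\varepsilon)$-path.*
2. *Every $(1+\varepsilon+\varepsilon^{7/6})$-path from $p$ to $q$ is monotone. Each of its subsequences from $p$ to $q$ with at most four edges has excess at most $D+\tau^{301}$.*

*Proof.* Since $D\ge\rho$, we have $Q(p,q)=O(\tau^{-204})$, and rounding changes $Q(p,q)$ by $O(\tau^{397})$. Let $\tilde Q$ be the rounded value. Then
$$\|pq\|=\sqrt{D^2+2\varepsilon D\tilde Q}=D+\varepsilon\tilde Q+O(\varepsilon^2\tilde Q^2/D)=D+\varepsilon Q(p,q)+O(\varepsilon\tau^{397}).$$
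The same estimate applies to every edge of a monotone path. If the path has at most four edges, its length is therefore $\|pq\|+\varepsilon(\operatorname{ex}+O(\tau^{397}))$. This proves the first part.

A $(1+2\varepsilon)$-path from $p$ to $q$ has length $D+O(\tau^{1796})$. An edge that does not increase the height has length at least $\tau^{1500}/2$, and the remaining edges would have total length at least $D$. Hence the path is monotone. Passing to a subsequence does not increase the length. A subsequence as in the second part thus has excess at most $(1+\varepsilon^{1/6})D+O(\tau^{397})\le D+\tau^{301}$. ∎

## 3 Construction

**Gadgets.** For $u\in[m]$, define $r_u$ and $o_u>0$ by
$$r_u=r(1-2\gamma u),\qquad \frac{o_u^2}{r_u}=\frac12-\gamma u-4u^2(r+2\gamma ur+r^2)-\frac\beta2. \tag{3}$$
Then $0.9r\le r_u\le r$ and $o_u=\sqrt{r/2}+O^*(\gamma\sqrt r)$. We use two reference points, which do not belong to $S$:
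$$t_u=(\gamma u,\ 2u\,e_1),\qquad z_u=\bigl(\gamma u+r_u,\ 2u(1-r_u)e_1+o_ue_5\bigr).$$
The *left gadget* of $u$ consists of the following points.

- For $i\in[N]$ and $j\in[M]$, a *terminal* of *group* $i$:
$$t_u+(is+j\tau^{500})e_6.$$
- For $i\in[N]$ and $\lambda\in[k]$, a *port* of group $i$ and *label* $\lambda$:
$$z_u+is\,e_6+\lambda\zeta\,e_3-(1-\tau^{10})\frac{(\lambda\zeta)^2}{2o_u}\,e_5.$$
- Five *helpers*, where $\hat o_u=\sqrt{o_u^2-r_u^2(1/\tau-1)^2}$:
$$y_u=\bigl(\gamma u+r_u-\rho,\ x(z_u)\bigr),$$
$$y_u^\pm=\bigl(\gamma u+r_u,\ (2u(1-r_u)\pm r_u/\tau)e_1+\hat o_ue_5\bigr),$$
$$f_u^\pm=\bigl(\gamma(u\pm\gamma),\ 2(u\pm\gamma)e_1\bigr).$$

The helpers serve pairs of points that encode no constraint. A terminal reaches all ports of its gadget through $y_u$, the hubs of other left vertices through $y_u^\pm$, and the other left gadgets through $f_u^\pm$.

The *mirror map* replaces the height $h$ by $1-h$, exchanges $e_1$ with $e_2$, and exchanges $e_3$ with $e_4$. The *right gadget* of $v$ is the mirror image of the left gadget with index $v$. Its reference points are denoted by $t'_v$ and $z'_v$.

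For a left vertex $u$ and a right vertex $v$, the *axis* of $(u,v)$ is the line $t_ut'_v$. Unless stated otherwise, deviations are taken from this axis. Let
$$H=1-\gamma u-\gamma v,\qquad \alpha=\frac{\|\operatorname{dev}(z_u)\|^2}{r_u},\qquad \alpha'=\frac{\|\operatorname{dev}(z'_v)\|^2}{r_v},\qquad E=\operatorname{ex}(t_u,z_u,z'_v,t'_v).$$
By Lemma 5, a path between the terminals of $u$ and $v$ may have excess about $H$. The next lemma shows that the two ports leave only about $\beta$ of it, for every $(u,v)$.

**Lemma 6.** *For all $u,v\in[m]$,*
$$E=H-\beta+O^*(\tau^{220}),\qquad \alpha+\alpha'=H+O^*(r^2),\qquad \alpha=\tfrac12-\gamma u+O^*(r).$$

*Proof.* The axis has slope $2(ve_2-ue_1)/H$, so
$$\operatorname{dev}(z_u)=o_ue_5-\frac{2vr_u}{H}e_2+2ur_u\Bigl(\frac1H-1\Bigr)e_1. \tag{4}$$
The last term is $O^*(r\gamma)$. The choice of $r_u$ gives $r_u/H^2=r(1+2\gamma v)+O^*(r\gamma^2)$, whose main term does not depend on $u$. Using also the mirror map, we get
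$$\alpha=\frac{o_u^2}{r_u}+4v^2(r+2\gamma vr)+O^*(r\gamma^2),\qquad \alpha'=\frac{o_v^2}{r_v}+4u^2(r+2\gamma ur)+O^*(r\gamma^2).$$
Since $o_u-o_v=O^*(\gamma\sqrt r)$ and $r\le\gamma$, the middle edge contributes
$$E-\alpha-\alpha'=\frac{\|\operatorname{dev}(z'_v)-\operatorname{dev}(z_u)\|^2}{H-r_u-r_v}=4r^2(u^2+v^2)+O^*(r\gamma^2).$$
Adding the three expressions and substituting (3) gives $E=H-\beta+O^*(r\gamma^2)$, and $r\gamma^2=\tau^{220}$. The other two estimates follow from the same expressions. ∎

**Hubs.** Let $c_{uv}$ be the point of the segment $z_uz'_v$ whose height is $\gamma u+\alpha$, rounded down to a multiple of $\rho$. Let $\ell=h(c_{uv})-h(z_u)$ and $\ell'=h(z'_v)-h(c_{uv})$. Both are $1/2+O^*(\gamma)$. For every $(\lambda,\mu)\in R_{uv}$, we create a *hub* of $(u,v)$ with labels $(\lambda,\mu)$ at
$$c_{uv}+\xi_1e_1+\xi_3e_3+\xi_4e_4,\qquad\text{where } \xi_3=\frac{\tau^{10}\lambda\zeta\ell}{r_u},\quad \xi_4=\frac{\tau^{10}\mu\zeta\ell'}{r_v},$$
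and $\xi_1\ge0$ is the solution of
$$E+(\xi_1^2+\xi_3^2+\xi_4^2)\Bigl(\frac1\ell+\frac1{\ell'}\Bigr)-\tau^{400}\Bigl(\frac{\lambda^2}{r_u}+\frac{\mu^2}{r_v}\Bigr)=H-\frac{\tau^{300}}2. \tag{5}$$
We have $\xi_3,\xi_4=O^*(\tau^{105})$, and $H-E=\tau^{208}+O^*(\tau^{220})$ by Lemma 6. Hence the solution exists, and $\xi_1=O^*(\tau^{104})$.

The set $S$ consists of the $2m$ gadgets and all hubs. We record the estimates that we use, all of which follow from (4) and Lemma 6. Every hub $c$ of $(u,v)$ satisfies
$$h(c)=\tfrac12+O^*(r),\qquad x(c)=ue_1+ve_2+O^*(\sqrt r), \tag{6}$$
$$h(c)-h(t_u)=\alpha+O^*(r^2),\qquad h(t'_v)-h(c)=\alpha'+O^*(r^2). \tag{7}$$
If $p$ is a hub of $(u,v)$, a port of $u$, or a port of $v$, then
$$\operatorname{dev}(p)=\sqrt{r/2}\;e_5+O^*(r). \tag{8}$$
These estimates are symmetric under the mirror map.

The set $S$ is regular. The conditions on heights and norms are immediate, since $1/\tau$ is an integer. Two terminals of a gadget differ by at least $\tau^{500}$, because $M\tau^{500}=O^*(\tau^{400})$ is much smaller than $s$. Any other two points of equal height differ by at least $\zeta$ in some coordinate.

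## 4 Paths Between Terminals

Throughout this section, $a$ is a terminal of the left gadget of $u$, and $b$ is a terminal of the right gadget of $v$. In coordinates $1$ to $5$, they agree with $t_u$ and $t'_v$.

**Lemma 7.** *Let $z$ and $w$ be ports of $u$ and $v$, with labels $\lambda'$ and $\mu'$, and let*
$$\Gamma=\frac{(x_6(a)-x_6(z))^2}{r_u}+\frac{(x_6(b)-x_6(w))^2}{r_v}.$$
*If $z$ is in the group of $a$ and $w$ is in the group of $b$, then $\Gamma=O^*(\tau^{700})$. Otherwise, $\Gamma\ge\tau^{206}/2$. Moreover,*
$$\operatorname{ex}(a,z,w,b)=H-\beta+\Gamma+O^*(\tau^{220}), \tag{9}$$
*and every hub $c$ of $(u,v)$, with labels $(\lambda,\mu)$, satisfies*
$$\operatorname{ex}(a,z,c,w,b)=H-\frac{\tau^{300}}2+\Gamma+\tau^{400}\Bigl(\frac{(\lambda'-\lambda)^2}{r_u}+\frac{(\mu'-\mu)^2}{r_v}\Bigr)+O^*(\tau^{306}). \tag{10}$$

*Proof.* In coordinate $6$, a terminal differs by $O^*(\tau^{400})$ from the ports of its group, and by at least $0.9s$ from the other ports of its gadget. Since $s^2/r=\tau^{206}$, the bounds on $\Gamma$ follow.

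For (10), we compare with the path $t_u,z_u,c_{uv},z'_v,t'_v$. It has the same heights, and its excess is $E$ because $c_{uv}$ lies on $z_uz'_v$. By Observation 4, we can treat the coordinates separately.

*Coordinates 1 and 2.* Only the hub has moved, which adds $\xi_1^2(1/\ell+1/\ell')$.

*Coordinate 6.* All values are $O^*(s)$, so this coordinate adds $\Gamma+O^*(s^2)=\Gamma+O^*(\tau^{306})$.

*Coordinate 5.* The ports have moved by $O^*(\zeta^2/\sqrt r)=O^*(\tau^{340})$. Expanding the squares for the first and last edges gives the change
$$-(1-\tau^{10})\Bigl(\frac{(\lambda'\zeta)^2}{r_u}+\frac{(\mu'\zeta)^2}{r_v}\Bigr)+O^*(\tau^{340}).$$

*Coordinates 3 and 4.* Coordinate $3$ takes the values $0,\lambda'\zeta,\xi_3,0,0$. Since $\tau^{10}\zeta^2=\tau^{400}$, it adds
$$\frac{(\lambda'\zeta)^2}{r_u}-\frac{2\tau^{400}\lambda\lambda'}{r_u}+\xi_3^2\Bigl(\frac1\ell+\frac1{\ell'}\Bigr)+O^*(\tau^{390}).$$
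Its first two terms, together with the $\lambda'$ term of coordinate $5$, sum to $\tau^{400}((\lambda'-\lambda)^2-\lambda^2)/r_u$. Coordinate $4$ is symmetric.

Adding all changes to $E$ and using (5) gives (10).

For (9), we compare with $t_u,z_u,z'_v,t'_v$. Coordinates $1$ and $2$ do not change, coordinates $3$ to $5$ add $O^*(\zeta^2/r)=O^*(\tau^{290})$, and coordinate $6$ adds $\Gamma+O^*(\tau^{306})$. Lemma 6 completes the proof. ∎

**Lemma 8.** *Every $(1+\varepsilon+\varepsilon^{7/6})$-path from $a$ to $b$ has one of the following types.*

1. *It has an edge from $a$ to a hub of $(u,v)$ or to the gadget of $v$, or an edge from $b$ to a hub of $(u,v)$ or to the gadget of $u$.*
2. *It is $a,z,w,b$, where $z$ is a port in the group of $a$, and $w$ is a port in the group of $b$.*
3. *It is $a,z,c,w,b$, where $z$ and $w$ are ports of $u$ and $v$ whose labels form a pair of $R_{uv}$.*

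*Proof.* By Lemma 5, the path is monotone, and its subsequences from $a$ to $b$ with at most four edges have excess at most $H+\tau^{301}$.

*Other gadgets and hubs.* Let $p$ be a point that is neither in the two gadgets nor a hub of $(u,v)$. By the definition of the gadgets and by (6), $\operatorname{dev}(p)$ has absolute value at least $0.9$ in coordinate $1$ or $2$. If $p$ were on the path, then (2) would give $\operatorname{ex}(a,p,b)\ge4\cdot0.81>3$, which is too large.

Therefore, if the path has no interior vertex in the gadget of $u$, or none in the gadget of $v$, it has the first type. Assume that it has interior vertices in both gadgets. By monotonicity, none of them is a terminal, $f_u^-$, or the mirror image of $f_v^-$.

*Helpers.* For an interior vertex $p$ in the gadget of $u$, let
$$\kappa(p)=\frac{\sum_{i=1}^5\operatorname{dev}_i(p)^2}{h(p)-h(a)}.$$
Define $\kappa'(q)$ symmetrically for an interior vertex $q$ in the gadget of $v$. By Observation 4, $\operatorname{ex}(a,p,q,b)\ge\kappa(p)+\kappa'(q)$. A port has $\kappa=\alpha+O^*(\tau^{290})$. We claim that each of the four remaining helpers has $\kappa\ge\alpha+\tau^{103}$.

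- For $f_u^+$, the deviation is $2\gamma e_1+O^*(\gamma^2)$ and the height difference is $\gamma^2$. Hence $\kappa>3$.
- For $y_u^\pm$, equation (4) and the definition of $\hat o_u$ give $\kappa=\alpha+r_u(2/\tau-1)+O^*(r\gamma/\tau)\ge\alpha+r$.
- For $y_u$, the deviation differs from that of $z_u$ by $O^*(\rho)$, and only in coordinates $1$ and $2$, where it is $O^*(r)$. Hence $\kappa=(\alpha+O^*(\rho))\,r_u/(r_u-\rho)\ge\alpha+\tau^{102}/3$.

The mirror statements hold for $\kappa'$ and $\alpha'$. If $p$ or $q$ were a helper, then Lemma 6 would give $\operatorname{ex}(a,p,q,b)\ge H+\tau^{103}+O^*(\tau^{200})$, which is too large.

*Ports and hubs.* The ports of a gadget have equal heights, and so do the hubs of $(u,v)$. Hence the path is $a,z,w,b$ or $a,z,c,w,b$, for ports $z,w$ and a hub $c$. In the first case, (9) implies $\Gamma\le2\beta<\tau^{206}/2$, so the path has the second type. In the second case, if the labels of $z$ and $w$ differed from those of $c$, then (10) would give an excess of at least $H+\tau^{300}/3$. Hence the path has the third type. ∎

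## 5 Size and Weight of the Spanners

Let $K=40mN^2k^2$, and recall that $r^\omega M=Nk^2$.

### 5.1 From a Labeling to a Spanner

**Lemma 9.** *If the value is $1$, then $P$ has a $(1+\varepsilon)$-spanner of cost at most $K$.*

*Proof.* Fix a labeling that satisfies all edges. For every $(u,v)$, whether or not it is an edge, some hub of $(u,v)$ has the labels of $u$ and $v$. Call the helpers and the hubs *special*. The spanner has the following edges:

- all edges between a special point and a point that is not a terminal;
- all edges between two ports of the same gadget;
- in every gadget, the path through its terminals in the order of coordinate $6$;
- from every terminal, an edge to each of the five helpers of its gadget, and an edge to its *chosen port*, which is the port of its group with the label of its vertex.

*Cost.* There are at most $10m+m^2k^2\le2Nk$ special points, and there are $2mNk$ ports. Hence the first two kinds have at most $6mN^2k^2$ edges, each of length at most $2$. The last two kinds have at most $14mNM$ edges, each of length at most $2r$. The cost is at most $12mN^2k^2+28mNMr^\omega=K$.

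It remains to check the pairs that are not adjacent. The terminals of one gadget are collinear, so they are joined by $1$-paths. For every other pair, we give a monotone path to which the first part of Lemma 5 applies. By symmetry, we may assume that a terminal or a port of the pair is on the left.

*Two ports of different gadgets.* Let $z$ be a port of the left gadget of $u$. If $w$ is a port of the right gadget of $v$, we go through any hub of $(u,v)$. By (8), the excess is $O^*(r^2)$, while the height difference exceeds $0.9$.

If $w$ is a port of the left gadget of $u'>u$, we use $z,y_{u'},w$. The line $zw$ has slope $O^*(1/\gamma)$, so $y_{u'}$ deviates from it by $O^*(\rho/\gamma+s)=O^*(\tau^{142})$. By (2), the excess is $O^*(\tau^{82})$, while the height difference is at least $\gamma/2=\tau^{60}/2$.

In the remaining cases, one point is a terminal $a$ of the left gadget of $u$. Let $z$ be its chosen port.

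*A port $w$ of the same gadget.* We use $a,y_u,w$. The line $aw$ has slope $O^*(1/\sqrt r)$, so $y_u$ deviates from it by $O^*(\rho/\sqrt r+s)=O^*(\tau^{152})$. The excess is $O^*(\tau^{102})$, while the height difference is $r_u\ge0.9\tau^{100}$.

*A point $p$ of another left gadget.* Let this gadget have index $u'>u$; the case $u'<u$ is the same with the signs exchanged and the path reversed. The height difference is at least $\gamma/2$. All points $t_i$ and $f_i^\pm$ lie on one line $L$, from which the left terminals deviate by $O^*(s)$. If $p$ is a terminal, then $a,f_u^+,f_{u'}^-,p$ has excess $O^*(s^2/\gamma^2)=O^*(\tau^{186})$.

Otherwise, we use $a,f_u^+,p$. The point $p$ deviates from $L$ by $O^*(r/\gamma+\sqrt r)=O^*(r/\gamma)$. Since $f_u^+$ lies at most a fraction $2\gamma$ of the way from $a$ to $p$ in height, it deviates from the line $ap$ by $O^*(r)$. The excess is $O^*(r^2/\gamma^2)=O^*(\tau^{80})$.

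*A hub $c$ of $(u,v)$.* We use $a,z,c$, whatever the labels of $c$ are. Compute $Q$ with deviations from the axis. The first edge contributes $\alpha+O^*(\tau^{290})$. By (8), the second edge contributes $O^*(r^2)$, and the subtracted term is at least $0.9r$. The excess is thus at most $\alpha-r/2$, while the height difference is $\alpha+O^*(r^2)$ by (7).

*A hub $c$ of $(u',v)$ with $u'\ne u$.* We use $a,y_u^\pm,c$, with the sign of $u'-u$. By (6), the line $ac$ has slope $2(u'-2u)e_1+2ve_2+O^*(\sqrt r)$. The helper deviates from it by
$$\pm r_u\bigl(1/\tau-2|u'-u|\bigr)e_1-2vr_ue_2+\hat o_ue_5+O^*(r^{3/2}).$$
By (2) and the definition of $\hat o_u$, the excess is
$$\frac{o_u^2}{r_u}-\frac{2r_u}\tau\bigl(2|u'-u|-1\bigr)+O^*(r)\le\frac{o_u^2}{r_u}-\frac r\tau.$$
By (3) and (6), the height difference is $o_u^2/r_u+O^*(r)$, which is larger by at least $r$.

*A point $p$ of the right gadget of $v$.* Let $c$ be the hub of $(u,v)$ with the labels of $u$ and $v$. If $p$ is not a terminal, we use $a,z,c,p$. Since $\operatorname{dev}(p)=O^*(\sqrt r)$, the excess is at most $\alpha+O^*(r)<0.6$, while the height difference exceeds $0.9$. If $p$ is a terminal with chosen port $w$, we use $a,z,c,w,p$. By (10), its excess is at most $H-\tau^{300}/3$. ∎

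### 5.2 From a Spanner to a Labeling

**Lemma 10.** *If $P$ has a $(1+\varepsilon+\varepsilon^{7/6})$-spanner $G$ of cost at most $gK$, then the value is at least $1/(2\cdot10^6g^2)$.*

*Proof.* Select one of the $NM$ terminals of every gadget, uniformly and independently. The *list* of a vertex consists of the labels of the ports of its gadget that are adjacent in $G$ to its selected terminal.

*Short lists.* An edge between a terminal and a port of the same gadget costs at least $r^\omega/2$. Hence the expected total length of the lists is at most
$$\frac{2gK}{r^\omega NM}=80gm.$$

*Few exceptions.* Call $(u,v)$ *exceptional* if $G$ joins the selected terminals of $u$ and $v$ by a path of the first or second type of Lemma 8. The edge that defines the first type determines $(u,v)$, costs at least $r^\omega$, and has a selected endpoint with probability at most $2/(NM)$. The middle edge of a path of the second type also determines $(u,v)$. It costs at least $1/2$, and its two ports lie in the groups of the selected terminals with probability $1/N^2$. Hence the expected number of exceptional pairs is at most
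$$\frac{2gK}{r^\omega NM}+\frac{2gK}{N^2}\le160gmk^2.$$

*Labeling.* By Markov's inequality, some selection has lists of total length at most $240gm$ and at most $480gmk^2$ exceptional pairs. Fix it. By (1), at most a quarter of the $m\Delta$ edges of the instance are exceptional. At most $m/4$ vertices have lists longer than $960g$, and they are incident to at most a quarter of the edges.

For each remaining edge $uv$, Lemma 8 gives a path of the third type, so the two lists contain a pair of $R_{uv}$. Give every vertex a random label from its list, or any label if the list is empty. The expected fraction of satisfied edges is at least $\frac12(960g)^{-2}\ge1/(2\cdot10^6g^2)$. ∎

*Proof of Theorem 3.* Lemmas 9 and 10 give the two properties. Multiplying all points of $P$ by $\tau^{-1600}$, and $K$ by $\tau^{-1600\omega}$, makes the points integral. The numbers $m$, $N$, $M$, and $1/\tau$ are polynomial in $\sigma g$, and the required square roots can be approximated in polynomial time. Finally, $|P|\ge mk$, so $1/\tau\le|P|^C$. ∎

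*Proof of Theorem 1.* It suffices to treat $d=7$. By Theorem 3, a $g/2$-approximation, even one with output stretch $1+\varepsilon+\varepsilon^{7/6}$, distinguishes value $1$ from value less than $1/(2\cdot10^6g^2)$. Its output costs at most $gK/2$ in the first case and more than $gK$ in the second, so an estimate of the cost is enough to decide.

The first part follows from Theorem 2 with a sufficiently large constant $j$.

For the second part, take $j=\lceil(\log\nu)^{1/\delta}\rceil$ and $g=\lfloor2^{c_0j/2}/2000\rfloor$. The reduction takes $\nu^{O(j)}$ time, and $\log(n/\varepsilon)=O(j\log\nu)=O(j^{1+\delta})$. Hence $\log^{1-\delta}(n/\varepsilon)=O(j^{1-\delta^2})=o(j)$, and the assumed factor is below $g/2$ for large $\nu$. This decides 3SAT in quasi-polynomial time.

For the third part, take $g=\lfloor\sigma^{c_1/2}/2000\rfloor$. Then $n/\varepsilon=\sigma^{O(1)}$, so $g/2\ge(n/\varepsilon)^c$ for some constant $c>0$ and all large $\sigma$. ∎

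## 6 Conclusion

In fixed dimension, minimum WSPDs have constant-factor approximations that keep the separation. Theorem 1 shows that no such guarantee extends to spanners, already in $\mathbb R^7$, unless P = NP. It also shows that some relaxation of the stretch, as in [LST+24], is necessary for a constant factor. We made no attempt to optimize the exponents, including $7/6$.

**Open problem.** The proof does not cover dimensions $2$ to $6$. Besides the height, it uses two coordinates for the vertices, two for the labels, one for the bend at the ports, and one for the groups. Does the sparsest $(1+\varepsilon)$-spanner have a constant-factor approximation in the plane?
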